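\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Non-quadraticity of values of mock theta functions]
{Non-quadraticity of values of mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ramanujan's mock theta function $f(q)$ is known to be irrational at $q=\pm 1/2, \pm 1/3, \dots$. Using determinants of contiguous values of a series of Fine, we show that these numbers are not quadratic either, and that the same is true for Dyson's rank generating function and the universal mock theta function $g_3$ at all rational arguments. We also give a measure of non-quadraticity, as well as results at other algebraic points, for all seven third order mock theta functions.
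\end{abstract}

\maketitle

\section{Introduction}

In 1969, Kurt Mahler \cite{Ma} asked whether the modular invariant, viewed as a function of $q$, is transcendental at every algebraic point of the punctured unit disc. The answer came in 1996, when Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{BDGP} showed that it is, and Nesterenko \cite{Ne} proved a theorem which settles the same question for Eisenstein series, theta constants and the generating function for partitions. Far less is known about the mock theta functions of Ramanujan's last letter, the first of which is
\begin{equation} \label{f}
f(q) := \sum_{n \geq 0} \frac{q^{n^2}}{(-q)_n^2}.
\end{equation}
As usual, we write
\begin{equation*}
(a)_n = (a;q)_n := \prod_{k=0}^{n-1} (1-aq^k).
\end{equation*}

Matala-aho and V\"a\"an\"anen \cite{MV} obtained irrationality measures for values of mock theta functions of the third order. Mingarelli \cite{Mi} later used Cantor series to give short proofs that all seven third order functions, and some of the fifth order, are irrational at $q = \pm 1/2, \pm 1/3, \dots$. For linear independence results on related series, see \cite{Ro}. The first question on the way from irrationality to transcendence is whether a number such as $f(1/2)$ can be a quadratic irrational. To our knowledge this has remained open. In this paper we show that it cannot.

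Let us recall how non-quadraticity has been proved for other $q$-series. Let $p$ be an integer with $|p| \geq 2$, let $b$ be a polynomial, and consider
\begin{equation} \label{bezivin}
\sum_{n \geq 0} \frac{z^n}{b(p)b(p^2) \cdots b(p^n)}.
\end{equation}
The tails of \eqref{bezivin} are linear polynomials in its sum. B\'ezivin \cite{Be} observed that the Hankel determinants of the normalized tails are very small, and in this way proved non-quadraticity for $b(t)=t$. His estimates were sharpened by Choulet \cite{Ch}. Krattenthaler, Rochev, V\"a\"an\"anen and Zudilin \cite{KRVZ} then found large cyclotomic factors in these determinants, which allowed them to treat $b(t) = t-\lambda$. Their theorem applies to three of the third order mock theta functions, namely $\phi(q)$, $\psi(q)$ and $\nu(q)$ in \eqref{list1} and \eqref{list2} below. For $f(1/p)$, however, one has $b(t) = (t+1)^2$. This doubles the bound for the degree in $p$ of the $n \times n$ Hankel determinant, from about $2n^3/3$ to about $4n^3/3$ \cite[Section 2]{KRVZ}, and the theorem no longer applies.

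We shall use a different determinant. Instead of passing to the tails of \eqref{f}, we shift the two factors in its denominator independently, one along the rows and the other along the columns. For $0<|q|<1$ and $x,y \notin \{1,q^{-1},q^{-2},\dots\}$, put
\begin{equation} \label{Fdef}
F(x,y) = F(x,y;q) := \sum_{k \geq 0} \frac{q^{k^2}x^ky^k}{(x)_{k+1}(y)_{k+1}}.
\end{equation}
This is the Rogers--Fine form of the series $\sum_{k \geq 0} y^k/(x)_{k+1}$, and it satisfies the following relations.

\begin{lem}[{cf. \cite[Chapter 1]{Fi}}] \label{fine}
We have
\begin{equation} \label{contig}
(1-x)F(x,y) = 1 + yF(xq,y) \quad \text{and} \quad (1-y)F(x,y) = 1 + xF(x,yq).
\end{equation}
\end{lem}

To state our main result, let $h$ denote the absolute logarithmic height. For a number field $K \subset \C$, let $D(K) := [K:\Q]$ if $K \subset \R$ and $D(K) := [K:\Q]/2$ otherwise. Let $\mathcal{M} := \{2,3,5,6,8,9,\dots\}$ be the set of positive integers not congruent to $1$ modulo $3$, and define
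\begin{equation*}
\kappa := \frac12 - \frac{1}{\pi^2} \sum_{m \in \mathcal{M}} \frac{1}{m^2} = 0.44698\ldots.
\end{equation*}

\begin{thm} \label{main}
Let $q$, $x$ and $y$ be algebraic numbers with $0<|q|<1$ and $x,y \notin \{0,1,q^{-1},q^{-2},\dots\}$. Let $D \geq 1$, and suppose that
\begin{equation} \label{eta}
\eta := \frac{1}{D}\log \frac{1}{|q|} - \kappa\, h(q) > 0.
\end{equation}
Then $F(x,y;q)$ lies in no number field $K$ which contains $q$, $x+y$ and $xy$ and has $D(K) \leq D$. More precisely, for each $\mu > 3\eta^{-1}\log(1/|q|)$ there is a constant $C>0$ such that
\begin{equation} \label{measure}
|F(x,y;q) - \xi| \geq Ce^{-\mu h(\xi)}
\end{equation}
for every element $\xi$ of every such field.
\end{thm}

Since $\kappa<1/2$, we may take $D=2$ when $1/q$ is an integer. The proof rests on the determinants $\det\bigl(F(xq^i,yq^j)\bigr)$. Because the summand in \eqref{Fdef} is a function of $x$ times a function of $y$, we can find their asymptotics, and this shows at once that they are small and that they do not vanish. Following the idea of \cite{KRVZ}, we then remove cyclotomic factors. Although our determinants are not those of \cite{KRVZ}, we obtain the same cyclotomic multiplicities, and for rational $q$ the same numerical conditions. Section 2 contains some preliminaries, the determinants are introduced in Section 3, and the proof of Theorem \ref{main} is in Section 4.

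In Section 5 we apply the theorem to mock theta functions. Besides \eqref{f}, the third order functions of Ramanujan and Watson \cite{Wat} are
\begin{equation} \label{list1}
\begin{gathered}
\phi(q) := \sum_{n \geq 0} \frac{q^{n^2}}{(-q^2;q^2)_n}, \qquad
\psi(q) := \sum_{n \geq 1} \frac{q^{n^2}}{(q;q^2)_n}, \\
\chi(q) := \sum_{n \geq 0} \frac{q^{n^2}(-q)_n}{(-q^3;q^3)_n}
\end{gathered}
\end{equation}
and
\begin{equation} \label{list2}
\begin{gathered}
\omega(q) := \sum_{n \geq 0} \frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}, \qquad
\nu(q) := \sum_{n \geq 0} \frac{q^{n^2+n}}{(-q;q^2)_{n+1}}, \\
\rho(q) := \sum_{n \geq 0} \frac{q^{2n^2+2n}(q;q^2)_{n+1}}{(q^3;q^6)_{n+1}}.
\end{gathered}
\end{equation}
Dyson's rank generating function and the universal mock theta function are
\begin{equation*}
R(z;q) := \sum_{n \geq 0} \frac{q^{n^2}}{(zq)_n(q/z)_n}
\quad \text{and} \quad
g_3(z;q) := \sum_{n \geq 0} \frac{q^{n^2+n}}{(z)_{n+1}(q/z)_{n+1}}.
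\end{equation*}
Among their specializations are the sixth order function $\gamma(q)$ and the two functions $\Phi(q)$ and $\Psi(q)$ of the mock theta conjectures \cite{GM},
\begin{equation} \label{list3}
\gamma(q) := R(e^{2\pi \ii/3};q), \qquad \Phi(q) := q\,g_3(q;q^5), \qquad \Psi(q) := q^2g_3(q^2;q^5).
\end{equation}

\begin{cor} \label{mock}
Let $M(q)$ be any of the ten functions in \eqref{f} and \eqref{list1}--\eqref{list3}, or let it be $R(z;q)$ or $g_3(z;q)$, where $z$ is a nonzero rational number at which the series is defined.
\begin{enumerate}
\item If $p$ is an integer with $|p| \geq 2$, then $M(1/p)$ is neither rational nor quadratic. Moreover, there is a constant $C>0$ such that
\begin{equation*}
|M(1/p) - \xi| \geq CH^{-29}
\end{equation*}
for every algebraic number $\xi$ of degree at most $2$ whose minimal polynomial over $\Z$ has coefficients at most $H$ in absolute value.
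\item If $\beta$ is a Pisot or Salem number, then $M(\pm 1/\beta)$ lies in no extension of $\Q(\beta)$ of degree at most $2$.
\item Let $r$ and $s$ be coprime integers with $0<|r|<s$. Then $M(r/s)$ is irrational if $|r| \leq s^{0.553}$, and it is neither rational nor quadratic if $|r| \leq s^{0.106}$.
\end{enumerate}
\end{cor}

\section{Heights and cyclotomic polynomials}

We need two standard inequalities, for which see \cite[Chapter 3]{Wal}. The \emph{length} $L(P)$ of a Laurent polynomial $P$ is the sum of the absolute values of its coefficients. If $P \in \Z[X_1,\dots,X_k]$ is nonzero and $\alpha_1,\dots,\alpha_k$ are algebraic, then
\begin{equation} \label{height}
h\bigl(P(\alpha_1,\dots,\alpha_k)\bigr) \leq \log L(P) + \sum_{j=1}^k (\deg_{X_j}P)\, h(\alpha_j).
\end{equation}
If $\alpha$ is a nonzero element of a number field $K \subset \C$, then Liouville's inequality says that
\begin{equation} \label{liouville}
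\log |\alpha| \geq -D(K)\,h(\alpha).
\end{equation}

Next, let $\Phi_d$ be the $d$th cyclotomic polynomial, write $u_+ := \max(u,0)$, and define
\begin{equation*}
e_d(n) := \sum_{m \in \mathcal{M}} (n-md)_+ \quad \text{and} \quad C_n(q) := \prod_{d \geq 1} \Phi_d(q)^{e_d(n)}.
\end{equation*}

\begin{lem} \label{cyclo}
For $n \geq 2$ we have
\begin{equation} \label{degC}
\deg C_n = \left(\tfrac12 - \kappa\right)n^3 + O(n^2\log^2 n)
\end{equation}
and, uniformly for $|z| \leq 1-1/n$,
\begin{equation} \label{sizeC}
\log |C_n(z)| = O(n^2\log^3 n).
\end{equation}
\end{lem}

\begin{proof}
Integrating the estimate $\sum_{d \leq T} \varphi(d) = 3T^2/\pi^2 + O(T\log(T+2))$, we find for $m \leq n$ that
\begin{equation*}
\sum_{d \geq 1} \varphi(d)(n-md)_+ = m\int_0^{n/m} \sum_{d \leq T}\varphi(d)\,dT = \frac{n^3}{\pi^2m^2} + O\Bigl(\frac{n^2\log n}{m}\Bigr).
\end{equation*}
Summing over $m \in \mathcal{M}$ with $m \leq n$ gives \eqref{degC}.

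If $|z| \leq 1-1/n$, then $1/n \leq |1-z^k| \leq n$ for all $k \geq 1$. Up to sign, $\Phi_d(z)$ is a product of at most $\tau(d)$ factors $(1-z^k)^{\pm 1}$, where $\tau(d)$ is the number of divisors of $d$. Hence $\bigl|\log|\Phi_d(z)|\bigr| \leq \tau(d)\log n$. Now $e_d(n) \leq n^2/d$, with $e_d(n)=0$ for $d>n$, and $\sum_{d \leq n}\tau(d)/d = O(\log^2 n)$. This gives \eqref{sizeC}.
\end{proof}

\section{Determinants of contiguous values}

For completeness we first verify Lemma \ref{fine}. With $T_k := q^{k^2}x^ky^k/\bigl((xq)_k(y)_k\bigr)$, the $k$th term of $(1-x)F(x,y) - yF(xq,y)$ is
\begin{equation*}
\frac{q^{k^2}x^ky^k(1-xq^{k+1}-yq^k)}{(xq)_{k+1}(y)_{k+1}} = T_k - T_{k+1}.
\end{equation*}
The sum of these terms is $T_0=1$. This is the first relation in \eqref{contig}, and the second follows by symmetry.

Now regard $X$, $x$, $y$ and $q$ as indeterminates. For $i,j \geq 0$, define elements $v_{i,j}$ of $\Z[X,x^{\pm1},y^{\pm1},q^{\pm1}]$ by $v_{0,0} := X$ and
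\begin{equation} \label{rec}
v_{i+1,j} = \frac{(1-xq^i)v_{i,j}-1}{yq^j}, \qquad
v_{i,j+1} = \frac{(1-yq^j)v_{i,j}-1}{xq^i}.
\end{equation}
These two rules are compatible, since applying them in either order gives
\begin{equation} \label{diag}
v_{i+1,j+1} = \frac{(1-xq^i)(1-yq^j)v_{i,j}-1}{xyq^{i+j+1}}.
\end{equation}
Each $v_{i,j}$ is linear in $X$, the coefficient of $X$ being
\begin{equation} \label{cij}
c_{i,j} := \frac{(x)_i(y)_j}{x^jy^iq^{ij}}.
\end{equation}
By Lemma \ref{fine}, setting $X = F(x,y)$ turns $v_{i,j}$ into $F(xq^i,yq^j)$. Our determinants are
\begin{equation*}
\Delta_n = \Delta_n(X,x,y,q) := \det(v_{i,j})_{0 \leq i,j<n}.
\end{equation*}
Interchanging $x$ and $y$ transposes the matrix, so $\Delta_n$ is symmetric in $x$ and $y$.

For example, $\Delta_1 = X$ and
\begin{equation*}
xyq\,\Delta_2 = (1-q)(1-x)(1-y)X^2 - (1-2q+xq+yq)X - q.
\end{equation*}
Taking $x=y=-1$ and $X = F(-1,-1) = f(q)/4$, we get
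\begin{equation*}
4q\,\Delta_2 = (1-q)f(q)^2 - (1-4q)f(q) - 4q = q^2 - 6q^3 + \cdots.
\end{equation*}
We will see that for large $n$ about $n^3$ initial terms cancel in this way. This has to be weighed against the size of $\Delta_n$ as a Laurent polynomial.

\begin{lem} \label{degrees}
The determinant $\Delta_n$ has length at most $n!\,3^{n^2}$ and degree at most $n$ in $X$. In each of its monomials, the exponents of $x$ and $y$ lie in $[-n^2,n^2]$ and the exponent of $q$ lies in $[-n^3/3,\,n^3/6]$.
\end{lem}

\begin{proof}
By \eqref{rec} and induction, $v_{i,j}$ has length at most $3^{i+j}$, its exponents of $x$ and $y$ are at most $i+j$ in absolute value, and its exponents of $q$ are at least $-ij$. By \eqref{diag}, we have $\deg_q v_{j,j} \leq 0$ for all $j$. Starting from the diagonal and using the first rule in \eqref{rec}, we then get
\begin{equation*}
\deg_q v_{i,j} \leq \tfrac12(i-j)^2
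\end{equation*}
for $i \geq j$, and hence for all $i$ and $j$ by symmetry. It remains to expand the determinant. For every permutation $\sigma$ of $\{0,\dots,n-1\}$ we have $\sum_i (i+\sigma(i)) \leq n^2$ and, by the rearrangement inequality,
\begin{equation*}
\sum_i i\sigma(i) \leq \sum_i i^2 \leq \frac{n^3}{3}, \qquad
\sum_i \frac{(i-\sigma(i))^2}{2} \leq \sum_i \frac{(2i-n+1)^2}{2} \leq \frac{n^3}{6}. \qedhere
\end{equation*}
\end{proof}

The exponents of $q$ thus lie in an interval of length $n^3/2$. On its own this would give Theorem \ref{main} with $1/2$ in place of $\kappa$, which just fails to allow $D=2$. The cyclotomic factors make up the difference.

\section{Proof of Theorem \ref{main}}

We need two propositions, one arithmetic and one analytic. The first is the counterpart for $\Delta_n$ of \cite[Proposition 4]{KRVZ}.

\begin{prop} \label{divis}
The polynomial $C_n(q)$ divides $\Delta_n$ in $\Z[X,x^{\pm1},y^{\pm1},q^{\pm1}]$.
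\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $d$th root of unity. As the cyclotomic polynomials are monic and pairwise coprime, it is enough to show that $\Delta_n$ vanishes to order at least $e_d(n)$ at $q=\zeta$. We put $q = \zeta\exp(t^2)$ and work in the ring $\mathcal{O} := \C(X,x,y)[[t]]$. Since $q-\zeta$ is $t^2$ times a unit, we must show that $t^{2e_d(n)}$ divides $\Delta_n$.

We first solve \eqref{contig} formally. By Taylor's formula, the substitutions $a \mapsto qa$ and $b \mapsto qb$ are commuting automorphisms of $\C(a,b)[[t]]$. Consider the $\C[[t]]$-linear operator
\begin{equation*}
G(a,b) \longmapsto (1-a)G(a,b) - bG(qa,b)
\end{equation*}
on this ring. Modulo $t$ it is $(1-a)(1-S)$, where $SG(a,b) := bG(\zeta a,b)/(1-a)$. The operator $S^d$ is multiplication by $b^d/(1-a^d) \neq 1$. Therefore $1-S^d$, and with it $1-S$, is bijective on $\C(a,b)$. So our operator is bijective, and there is a unique $W \in \C(a,b)[[t]]$ with
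\begin{equation} \label{W1}
(1-a)W(a,b) = 1 + bW(qa,b).
\end{equation}
Let $W^*(a,b) := (1+aW(a,qb))/(1-b)$. Using \eqref{W1} with $qb$ in place of $b$, we have
\begin{equation*}
(1-a)W^*(a,b) = \frac{1+abqW(qa,qb)}{1-b} = 1 + bW^*(qa,b).
\end{equation*}
By uniqueness $W^*=W$, that is,
\begin{equation} \label{W2}
(1-b)W(a,b) = 1 + aW(a,qb).
\end{equation}

Equations \eqref{W1} and \eqref{W2} say that the array $W(xq^i,yq^j)$ satisfies \eqref{rec}. Its difference from $v_{i,j}$ satisfies the corresponding homogeneous recurrences, and so
\begin{equation} \label{split}
v_{i,j} = W(xq^i,yq^j) + \bigl(X-W(x,y)\bigr)\,c_{i,j}.
\end{equation}
With $\theta_a := a\,\partial/\partial a$ and $\theta_b := b\,\partial/\partial b$, we have
\begin{equation} \label{exp1}
W(xq^i,yq^j) = \sum_{r,s \geq 0} (t^{2r}i^r)(t^{2s}j^s)\,\frac{(\theta_a^r\theta_b^sW)(\zeta^ix,\zeta^jy)}{r!\,s!},
\end{equation}
while \eqref{cij} gives
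\begin{equation} \label{exp2}
c_{i,j} = \sum_{r \geq 0} \Bigl(t^ri^r\frac{(x)_i}{y^i}\Bigr)\Bigl(t^rj^r\frac{(y)_j}{x^j}\Bigr)\frac{(-1)^r\zeta^{-ij}}{r!}.
\end{equation}
In both sums the last factor lies in $\mathcal{O}$ and depends on $i$ and $j$ only modulo $d$.

Let $\mathbf{1}_\alpha$ be the indicator function of a residue class $\alpha$ modulo $d$. Let $A$ be the matrix whose columns are
\begin{equation*}
\bigl(t^{2r}i^r\,\mathbf{1}_\alpha(i)\bigr)_{0 \leq i<n} \quad \text{and} \quad
\bigl(t^{r}i^r(x)_i\,y^{-i}\,\mathbf{1}_\alpha(i)\bigr)_{0 \leq i<n}
\end{equation*}
for all $\alpha$ and all $r$ up to a large bound. We give these columns the weights $2r$ and $r$ respectively, so that a column of weight $w$ is divisible by $t^w$. Let $B$ be obtained from $A$ by interchanging $x$ and $y$. By \eqref{split}--\eqref{exp2}, there is a square matrix $N$ over $\mathcal{O}$ such that
\begin{equation*}
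(v_{i,j})_{0 \leq i,j<n} \equiv ANB^{T} \pmod{t^{2e_d(n)}}.
\end{equation*}

At most $dm_w$ columns of $A$ have weight at most $w$, where $m_w := w+\lfloor w/2 \rfloor+2$. The numbers $m_0,m_1,m_2,\dots$ are precisely the elements of $\mathcal{M}$. Among any $n$ columns, at least $(n-dm_w)_+$ have weight greater than $w$, and so their total weight is at least
\begin{equation*}
\sum_{w \geq 0}(n-dm_w)_+ = e_d(n).
\end{equation*}
Thus every $n \times n$ minor of $A$, and likewise of $B$, is divisible by $t^{e_d(n)}$. Two applications of the Cauchy--Binet formula now show that $t^{2e_d(n)}$ divides $\det(ANB^T)$, and hence $\Delta_n$.
\end{proof}

\begin{prop} \label{asymp}
Fix $\varepsilon>0$ and complex numbers $q$, $x$ and $y$ with $0<|q|<1$ and $0<|x|,|y| \leq 1/4$. If $n$ is sufficiently large and
\begin{equation} \label{close}
|\xi - F(x,y)| \leq |q|^{(3+\varepsilon)n^2},
\end{equation}
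then $\Delta_n(\xi,x,y,q) \neq 0$ and
\begin{equation*}
\log|\Delta_n(\xi,x,y,q)| = \tfrac23 n^3\log|q| + O(n^2),
\end{equation*}
uniformly in $\xi$.
\end{prop}

\begin{proof}
All implied constants depend only on $q$, $x$, $y$ and $\varepsilon$. We use repeatedly that $|(z)_m|$ lies between two positive constants for $|z| \leq 3/4$ and $m \geq 0$. Put $x_i := xq^i$, $y_j := yq^j$ and $u_k(z) := z^k/(z)_{k+1}$, so that at $X=\xi$ we have
\begin{equation} \label{entries}
v_{i,j} = \sum_{k \geq 0} q^{k^2}u_k(x_i)u_k(y_j) + \bigl(\xi-F(x,y)\bigr)c_{i,j}.
\end{equation}
Let $U := (u_k(x_i))_{0 \leq i,k<n}$ and $V := (u_k(y_j))_{0 \leq j,k<n}$. For $k<n$, the function $(z)_nu_k(z)$ is a polynomial of degree less than $n$ with lowest term $z^k$. Vandermonde's formula therefore gives
\begin{equation*}
\det U = \frac{\prod_{i<j}(x_j-x_i)}{\prod_i (x_i)_n}.
\end{equation*}
Since $x_j-x_i = -xq^i(1-q^{j-i})$, it follows that
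\begin{equation} \label{detU}
\log|\det U| = \tfrac16 n^3\log|q| + O(n^2).
\end{equation}

We next estimate $U^{-1}$. Let $g = (g_i)$ be a vector and let $(a_r) := U^{-1}g$. Then the function $I(z) := \sum_{r<n}a_ru_r(z)$ takes the value $g_i$ at $x_i$. The residue of $u_k(z)(z)_rz^{-r-1}$ at $z=0$ is $1$ if $k=r$ and $0$ otherwise. Indeed, this is clear for $k \geq r$, while for $k<r$ the function is a Laurent polynomial of degree $-2$. Hence
\begin{equation} \label{coeff}
a_r = \frac{1}{2\pi\ii}\oint_{|z|=1/2} I(z)(z)_r\frac{dz}{z^{r+1}} \ll 2^r\max_{|z|=1/2}|I(z)|.
\end{equation}
With $\Omega(z) := \prod_{i<n}(z-x_i) = z^n(x/z)_n$, Lagrange's formula for the polynomial $(z)_nI(z)$ reads
\begin{equation} \label{lagrange}
I(z) = \frac{\Omega(z)}{(z)_n}\sum_{i<n}\frac{(x_i)_n\,g_i}{\Omega'(x_i)(z-x_i)}.
\end{equation}

We draw two conclusions. First, for $i \neq j$ we have $|x_i-x_j| \geq |x|(1-|q|)|q|^j$, and so $|\Omega'(x_i)| \geq |q|^{n^2/2}e^{-O(n)}$. By \eqref{coeff} and \eqref{lagrange},
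\begin{equation} \label{inverse}
\text{the entries of $U^{-1}$ have modulus at most $|q|^{-n^2/2}e^{O(n)}$.}
\end{equation}
Second, take $g_i = u_k(x_i)$ with $k \geq n$. For $|z|=1/2$, the sum in \eqref{lagrange} is then
\begin{equation*}
\frac{1}{2\pi\ii}\oint_{|w|=1/3}\frac{(w)_n\,u_k(w)}{\Omega(w)(z-w)}\,dw \ll 3^{n-k} \leq 1,
\end{equation*}
so that $I(z) \ll 2^{-n}$. By \eqref{coeff},
\begin{equation} \label{bounded}
\text{the entries of $U^{-1}\bigl(u_k(x_i)\bigr)_{0 \leq i<n}$ are $O(1)$, uniformly for $k \geq n$.}
\end{equation}
Statements \eqref{detU}, \eqref{inverse} and \eqref{bounded} hold equally for $V$ and the $y_j$.

Now let $\Lambda$ be the diagonal matrix with entries $q^{k^2}$ for $0 \leq k<n$, and define $E$ by
\begin{equation*}
(v_{i,j})_{0 \leq i,j<n} = U(\Lambda+E)V^T.
\end{equation*}
The terms with $k<n$ in \eqref{entries} make up $U\Lambda V^T$. By \eqref{bounded}, those with $k \geq n$ contribute $O(|q|^{n^2})$ to each entry of $E$. Since $|c_{i,j}| \leq |q|^{-n^2}e^{O(n)}$, it follows from \eqref{close} and \eqref{inverse} that the last term in \eqref{entries} contributes at most $|q|^{(1+\varepsilon)n^2}e^{O(n)}$. Thus the entries of $E$ are $O(|q|^{n^2})$, and those of $\Lambda^{-1}E$ are $O(|q|^{2n})$. We conclude that
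\begin{equation*}
\Delta_n(\xi,x,y,q) = \det U\,\det V\,\det\Lambda\,\bigl(1+O(n^2|q|^{2n})\bigr).
\end{equation*}
As $\log|\det\Lambda| = \frac13n^3\log|q| + O(n^2)$, the result follows from \eqref{detU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove \eqref{measure}. By Lemma \ref{fine},
\begin{equation*}
F(xq,yq) = \frac{(1-x)(1-y)F(x,y)-1}{xyq}.
\end{equation*}
The right-hand side is a nonconstant affine function of $F(x,y)$ with coefficients in $\Q(q,x+y,xy)$. Applying this function to $\xi$ keeps it in the same field $K$, and changes $h(\xi)$ by a bounded amount. So we may replace $(x,y)$ by $(xq,yq)$, and after finitely many such steps we may assume that $|x|,|y| \leq 1/4$.

Returning for a moment to indeterminates, define
\begin{equation*}
P_n(X,x,y,q) := \frac{(xy)^{n^2}q^{\lfloor n^3/3 \rfloor}\Delta_n}{C_n(q)}.
\end{equation*}
By Lemma \ref{degrees}, Proposition \ref{divis} and the fact that $C_n(0)=\pm1$, this is a polynomial with integer coefficients. It is symmetric in $x$ and $y$, and by \eqref{degC} its degrees satisfy
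\begin{equation} \label{degP}
\deg_XP_n \leq n, \qquad \deg_xP_n = \deg_yP_n \leq 2n^2, \qquad \deg_qP_n \leq \kappa n^3+o(n^3).
\end{equation}
On the torus $|X|=|x|=|y|=1$, $|q|=1-1/n$, Lemma \ref{degrees} and \eqref{sizeC} show that $|P_n| \leq \exp(O(n^2\log^3n))$. Since $(1-1/n)^{-n^3} = e^{O(n^2)}$ and $P_n$ has $O(n^8)$ monomials, Cauchy's inequalities give
\begin{equation} \label{lengthP}
L(P_n) \leq \exp\bigl(O(n^2\log^3n)\bigr).
\end{equation}

Now give $q$, $x$ and $y$ their values and fix $0<\varepsilon<\eta$. Let $K$ be a field as in the theorem, and suppose that $\xi \in K$ satisfies \eqref{close} for some large $n$. In what follows the error terms are independent of $K$ and $\xi$. By symmetry in $x$ and $y$, the number $\alpha := P_n(\xi,x,y,q)$ lies in $K$. By Proposition \ref{asymp} and \eqref{sizeC}, it is nonzero and
\begin{equation*}
\log|\alpha| = n^3\log|q| + o(n^3).
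\end{equation*}
On the other hand, \eqref{height}, \eqref{degP} and \eqref{lengthP} give
\begin{equation*}
h(\alpha) \leq \kappa n^3h(q) + n\,h(\xi) + o(n^3).
\end{equation*}
Substituting these two estimates into \eqref{liouville} and using $D(K) \leq D$, we obtain
\begin{equation*}
n\,h(\xi) \geq \eta n^3 - o(n^3).
\end{equation*}
Hence there is an $n_0$, independent of $K$ and $\xi$, such that for $n \geq n_0$ the inequality \eqref{close} implies $h(\xi) > (\eta-\varepsilon)n^2$.

Finally, given any $\xi \in K$, let $n$ be the least integer with $n \geq n_0$ and $(\eta-\varepsilon)n^2 \geq h(\xi)$. For this $n$, \eqref{close} must fail. Therefore
\begin{equation*}
\log|\xi-F(x,y)| > -(3+\varepsilon)\Biggl(n_0+\sqrt{\frac{h(\xi)}{\eta-\varepsilon}}\,\Biggr)^2\log\frac{1}{|q|}.
\end{equation*}
If $\varepsilon$ is so small that $(3+\varepsilon)\log(1/|q|) < \mu(\eta-\varepsilon)$, this yields \eqref{measure}.
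\end{proof}

\section{Proof of Corollary \ref{mock}}

We write each function in terms of \eqref{Fdef}, in a base $q^m$ which depends on the function. Replacing $q$ by $q^m$ multiplies both $\log(1/|q|)$ and $h(q)$ by $m$. It therefore affects neither the condition \eqref{eta} nor the range of $\mu$.

\begin{proof}[Proof of Corollary \ref{mock}]
Comparing series term by term, we have
\begin{equation*}
R(z;q) = 1+qF(zq,q/z;q) \quad \text{and} \quad g_3(z;q) = F(z,q/z;q).
\end{equation*}
The functions $f$, $\phi$, $\chi$ and $\gamma$ are the cases $z+1/z = -2$, $0$, $1$ and $-1$ of $R(z;q)$, while $\Phi$ and $\Psi$ are given by \eqref{list3}. In the same way,
\begin{gather*}
\omega(q) = F(q,q;q^2), \qquad \nu(q) = F(\ii\sqrt{q},-\ii\sqrt{q};q), \\
\rho(q) = F(e^{2\pi\ii/3}q,e^{-2\pi\ii/3}q;q^2).
\end{gather*}
For the remaining function we use the classical identity $\psi(q) = q\,g_3(q;q^4)$ \cite{GM,Wat}. In every case, then,
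\begin{equation*}
M(q) = a+bF(x,y;q^m),
\end{equation*}
where $a$, $b$, $x+y$ and $xy$ lie in $\Q(q)$, $bxy \neq 0$, and neither $x$ nor $y$ is of the form $q^{-mk}$ with $k \geq 0$. So we may apply Theorem \ref{main}.

For (1), we have $h(q) = \log(1/|q|)$. Hence \eqref{eta} holds with $D=2$, and any $\mu > 3/(\frac12-\kappa) = 56.59\ldots$ is allowed. If $\xi$ is quadratic, then $h(\xi) \leq \frac12\log(\sqrt3H)$, and the claim follows with $\mu=58$. If $\xi$ is rational, then $h(\xi) \leq \log H$, and we take $D=1$ and $\mu = 6 > 3/(1-\kappa)$.

For (2), let $k$ be the degree of $\beta$. Then $h(q) = (\log\beta)/k$, and every extension $K$ of $\Q(\beta)$ of degree at most $2$ has $D(K) \leq 2k$. Since $\kappa<1/2$, condition \eqref{eta} holds with $D=2k$.

For (3), we have $h(q) = \log s$, and \eqref{eta} becomes $\log|r| < (1-D\kappa)\log s$. It remains to note that $1-\kappa>0.553$ and $1-2\kappa>0.106$.
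\end{proof}

\section{Concluding Remarks}

We have shown that $f(1/2)$ and its relatives are not algebraic of degree $1$ or $2$. We have not shown that they are transcendental. Even to exclude degree $3$ by this argument one would need a constant below $1/3$ in place of $\kappa$, and the irrationality of $f(2/3)$ is also out of reach. The fifth and seventh order functions of Ramanujan's letter raise a different problem. They are built from specializations of $g_3$ together with quotients of theta functions \cite{GM}, so Theorem \ref{main} applies to the first ingredient but says nothing about the sum. It would be interesting to find determinants which prove their non-quadraticity, and to do the same for the other universal mock theta function $g_2$.

\end{document}
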